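\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\Gm}{{\mathbb G_{\mathrm m}}}
\newcommand{\Ga}{{\mathbb G_{\mathrm a}}}

\title[Eigenvectors and linear free divisors]{Eigenvectors and the components of a linear free divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The complement of a \emph{linear free divisor} $D$ in an $n$-dimensional complex
vector space is an orbit of a connected linear algebraic group $G$ of dimension
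$n$. Brian Pike showed that this action has only constant additive relative
invariants, and that $G/[G,G]$ is a torus whose dimension is the number of
irreducible components of $D$.

We give a short proof of his theorems. A general line meets $D$ in $n$ points.
The isotropy subalgebras at these points are the eigenspaces of a single
operator on the Lie algebra of $G$, and therefore span it. The same eigenspaces
give the degrees of the components of $D$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let a connected complex linear algebraic group $G$ act linearly on $V$ with an
open orbit $\Omega=G\cdot v_0$. By work of M.~Sato (see \cite{kimura}), the
hypersurface components of $D=V\setminus\Omega$ are counted by the rank of the
character group of
$$H=G/([G,G]\cdot G_{v_0}).$$
This rank may be less than $\dim(H)$, since $H$ may have factors isomorphic to
the additive group $\Ga$. Pike \cite[Theorems 5.6 and 5.8]{pike} proved that
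there are no such factors when $G$ defines a linear free divisor $D$. He also
described the characters of $H$ in terms of the isotropy subgroups at generic
points of $D$, and concluded that $D$ has $\dim(\g/[\g,\g])$ components, where
$\g$ is the Lie algebra of $G$.

For reductive $G$ this count is due to Granger, Mond, and Schulze
\cite[Lemma 2.6]{gms}. It also follows in that case from the comparison of the
cohomology of $\g$, of logarithmic forms, and of $\Omega$ in
\cite[\S\S3--4]{gmns}. The only proof of the general theorem that we know in the
literature is Pike's. He turns a homomorphism $H\to\Ga$ into a rational function
on $V$, shows that this function is homogeneous of degree $0$, and extends its
functional equation across $D$. A pole then forces a certain character to vanish
on an isotropy subgroup. This contradicts a consequence of Brion's criterion for
linear free divisors (see \cite[Theorem 2.1]{gms}), once that character has been
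identified with the representation on a normal line.

We replace all of these steps by the fact that eigenvectors with distinct
eigenvalues are linearly independent. Let $n=\dim(V)=\dim(G)$. Since $D$ has
degree $n$, a general line meets it in $n$ points $p_1,\ldots,p_n$. The isotropy
subalgebras $\g_{p_k}$ turn out to be the eigenspaces of one endomorphism of
$\g$, so that
$$\g=\g_{p_1}\oplus\cdots\oplus\g_{p_n}.$$
Points $p_k$ on the same component of $D$ then lie in the same orbit, and hence
each component contributes just one line to $\g/[\g,\g]$. We use no poles,
residues, or normal representations. The only property of linear free divisors
that we need is their degree, and the part of Brion's criterion used in
\cite{pike} comes out of the argument.

Diagonalizing a matrix of linear forms along a transverse line is a classical
device in the theory of determinantal representations of hypersurfaces (e.g.,
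\cite{vinnikov,kv}). What we add is its application to the infinitesimal action
of $G$, where the kernels are isotropy subalgebras. The outcome resembles
Zariski's theorem that the fundamental group of a hypersurface complement is
generated by loops in a general line.

In \S\ref{sec:pvs} we fix notation and prove the two classical facts about
characters that we need. In \S\ref{sec:lfds} we turn to linear free divisors.
The decomposition of $\g$ is Lemma~\ref{lemma:line}, and Pike's theorems are
proved in full in \S\ref{subsec:main}. Finally, in \S\ref{subsec:degrees} we read
off the degrees of the components from the same decomposition, addressing a
question in \cite[\S5.7]{pike}.

\section{Prehomogeneous vector spaces}
\label{sec:pvs}

All groups are complex linear algebraic groups, and all homomorphisms are
algebraic. We write $K^0$ for the identity component of $K$, and set
$\Gm=(\C^*,\cdot)$ and $\Ga=(\C,+)$. We use the following textbook facts
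(see \cite{borel}) without comment. Images of homomorphisms are closed, and
orbits are open in their closures. A connected group of dimension $1$ is
isomorphic to $\Gm$ or $\Ga$, and there is no nontrivial homomorphism from either
of these to the other. A quotient of a torus is a torus, and a closed subgroup of
a torus is the intersection of the kernels of the characters that are trivial
on it.

Let $(G,\rho,V)$ be a \emph{prehomogeneous vector space}: $G$ is connected, and
the rational representation $\rho:G\to\GL(V)$ has a Zariski open orbit $\Omega$.
We write $gv$ and $Xv$ for the actions of $g\in G$ and $X\in\g$ on $v\in V$. The
isotropy subgroup $G_v$ has Lie algebra
$$\g_v=\{X\in\g: Xv=0\}.$$
As the characteristic is $0$, the orbit $G\cdot v$ is isomorphic to $G/G_v$, and
the Lie algebra of $[G,G]$ is $[\g,\g]$. Fix $v_0\in\Omega$ and put
$$N=[G,G]\cdot G_{v_0},\qquad H=G/N.$$
Here $N$ is closed and normal, being the preimage of a closed subgroup of the
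abelian group $G/[G,G]$.

An \emph{additive function} of a group is a homomorphism to $\Ga$. Following
\cite{pike}, a rational function $h$ on $V$ is an \emph{additive relative
invariant} if, for some additive function $\Phi$ of $G$,
\begin{equation}
\label{eqn:add}
h(gv)-h(v)=\Phi(g)\qquad\text{for all $g\in G$ and $v\in\Omega$}.
\end{equation}

Suppose that $D=V\setminus\Omega$ is a hypersurface. Let $D_1,\ldots,D_r$ be its
irreducible components, with irreducible equations $f_1,\ldots,f_r$, and let
$f=f_1\cdots f_r$. The connected group $G$ preserves each $D_i$, so there are
characters $\chi_i:G\to\Gm$ with
\begin{equation}
\label{eqn:rel}
f_i(gv)=\chi_i(g)f_i(v)\qquad\text{for all $g\in G$ and $v\in V$}.
\end{equation}
In particular,
\begin{equation}
\label{eqn:iso}
G_v\subseteq\ker(\chi_i)\qquad\text{whenever $v\notin D_i$}.
\end{equation}
Let $\chi=(\chi_1,\ldots,\chi_r):G\to(\Gm)^r$. By \eqref{eqn:iso}, we have
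$N\subseteq\ker(\chi)$. The following is due to Sato; we include the proof.

\begin{lemma}[e.g., {\cite[Theorem 2.9, Proposition 2.12]{kimura}}]
\label{lemma:sato}
The homomorphism $\chi$ is surjective, and each character of $G$ that is trivial
on $G_{v_0}$ has the form $\prod\chi_i^{m_i}$ with $m_i\in\Z$.
\end{lemma}

\begin{proof}
If $\chi$ were not surjective, then $\prod\chi_i^{m_i}=1$ for some integers
$m_i$, not all zero. By \eqref{eqn:rel}, $\prod f_i^{m_i}$ would be constant on
$\Omega$, contrary to unique factorization.

If a character $\psi$ is trivial on $G_{v_0}$, then $gv_0\mapsto\psi(g)$ is a
nowhere vanishing regular function on $\Omega\cong G/G_{v_0}$. It is thus a unit
$c\prod f_i^{m_i}$ of $\C[V][1/f]$, and \eqref{eqn:rel} gives
$\psi=\prod\chi_i^{m_i}$.
\end{proof}

\section{Linear free divisors}
\label{sec:lfds}

\subsection{Introduction}
\label{subsec:lfdintro}

Let $n=\dim(V)$. A reduced hypersurface $D\subset V$ is a \emph{linear free
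divisor} if the module of vector fields tangent to $D$ has a basis consisting of
$n$ vector fields with linear coefficients \cite{bm,gmns}. Saito's criterion
\cite[Theorem 1.8(ii)]{saito} says that $n$ tangent vector fields form a basis
exactly when the determinant of their coefficients is a reduced equation for $D$.
Hence \emph{the reduced equation $f$ of a linear free divisor is homogeneous of
degree $n$}.

\begin{definition}[{\cite[Definition 5.1]{pike}}]
A prehomogeneous vector space $(G,\rho,V)$, or simply $G$, \emph{defines} the
linear free divisor $D$ if $\Omega=V\setminus D$ and $\dim(G)=n$.
\end{definition}

Every linear free divisor is defined by some $G$ (\cite[Lemma 2.3]{gmns}). From
now on we let $G$ define $D$, and keep the notation of \S\ref{sec:pvs}. Since
$\dim(\g_v)=n-\dim(G\cdot v)$,
\begin{equation}
\label{eqn:detect}
\g_v\neq0\quad\Longleftrightarrow\quad v\in D.
\end{equation}

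\subsection{A transverse line}
\label{subsec:line}

Because $f$ is reduced of degree $n$, a general line
$$\ell=\{u-tw: t\in\C\}\subseteq V$$
meets $D$ in exactly $n$ points $p_k=u-t_kw$, $k=1,\ldots,n$. Fix such a line.
The polynomial $f(u-tw)$ in $t$ has exactly $n$ roots, so it has degree $n$ and
its roots are simple. Thus $f(w)\neq0$, that is, $w\in\Omega$. It also follows
that $D_i$ contains exactly $\deg(f_i)$ of the points $p_k$.

\begin{lemma}
\label{lemma:line}
Each $\g_{p_k}$ has dimension $1$, and
$\g=\g_{p_1}\oplus\cdots\oplus\g_{p_n}$.
\end{lemma}

\begin{proof}
By \eqref{eqn:detect}, the linear map $X\mapsto Xw$ from $\g$ to $V$ is
injective, hence bijective. We may therefore define a linear map $T:\g\to\g$ by
\begin{equation}
\label{eqn:T}
T(X)\,w=Xu.
\end{equation}
Then $X(u-tw)=(T(X)-tX)\,w$, and so
\begin{equation}
\label{eqn:eigen}
\g_{u-tw}=\ker(T-t).
\end{equation}
By \eqref{eqn:detect}, the distinct numbers $t_1,\ldots,t_n$ are eigenvalues of
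$T$. Since $\dim(\g)=n$, the eigenspaces $\g_{p_k}$ are lines whose direct sum
is $\g$.
\end{proof}

Consequently, if $p_k\in D_i$, then the orbit of $p_k$ has dimension $n-1$, and
so it is dense and open in the irreducible variety $D_i$. Any two nonempty open
subsets of $D_i$ meet. Thus \emph{each $D_i$ contains a unique open orbit, and
this orbit contains $\ell\cap D_i$}.

\subsection{The main theorems}
\label{subsec:main}

For $1\leq i\leq r$, let $v_i$ be any point of the open orbit in $D_i$, and put
$K_i=G_{v_i}^0$. By \S\ref{subsec:line}, each $K_i$ has dimension $1$, and each
$G_{p_k}^0$ is conjugate to one of $K_1,\ldots,K_r$.

\begin{theorem}[{\cite[Theorem 5.6]{pike}}]
\label{thm:main}
If $G$ defines the linear free divisor $D$, then:
\begin{enumerate}
\item\label{it:1}
$\chi$ maps $G$ onto $(\Gm)^r$, and $\ker(\chi)=N$.
\item\label{it:2}
Every additive function of $H$ is zero, and every additive relative invariant is
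constant.
\item\label{it:3}
$\chi_i$ is trivial on $K_j$ whenever $i\neq j$.
\item\label{it:4}
$\chi_i$ maps $K_i$ onto $\Gm$, with finite kernel.
\item\label{it:5}
This finite kernel equals $K_i\cap N$.
\item\label{it:6}
If $i\neq j$, then $K_i\cap K_j$ is finite and lies in $N$.
\end{enumerate}
Moreover, each $K_i\cong\Gm$, and $G/[G,G]$ and $H$ are tori.
\end{theorem}

\begin{proof}
Multiplication gives a homomorphism $K_1\times\cdots\times K_r\to G/[G,G]$. The
preimage in $G$ of its image is a closed normal subgroup containing every $K_i$,
and hence every $G^0_{p_k}$. By Lemma~\ref{lemma:line}, this subgroup has Lie
algebra $\g$. As $G$ is connected,
\begin{equation}
\label{eqn:product}
G=[G,G]\cdot K_1\cdots K_r.
\end{equation}

If $i\neq j$, then $v_j\notin D_i$, because the orbit of $v_j$ is dense in $D_j$
and $D_i$ is closed and invariant. Thus \eqref{it:3} follows from
\eqref{eqn:iso}. By \eqref{eqn:product}, \eqref{it:3}, and
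Lemma~\ref{lemma:sato}, we have $\chi_i(K_i)=\chi_i(G)=\Gm$. Since $\dim(K_i)=1$,
this proves \eqref{it:4} and shows that $K_i\cong\Gm$.

By \eqref{eqn:product}, the groups $G/[G,G]$ and $H$ are now quotients of the
torus $K_1\times\cdots\times K_r$, so they are tori. Hence every additive
function of $G$ or of $H$ is zero. By \eqref{eqn:add}, an additive relative
invariant is then constant on the dense orbit $\Omega$. This proves \eqref{it:2}.

If $g\notin N$, then some character of the torus $H$ is nontrivial at the class
of $g$. By Lemma~\ref{lemma:sato} this character is a monomial in the $\chi_i$,
so $g\notin\ker(\chi)$. We already know that $N\subseteq\ker(\chi)$ and that
$\chi$ is surjective, so \eqref{it:1} holds.

Finally, \eqref{it:3} and \eqref{it:1} give
$K_i\cap\ker(\chi_i)=K_i\cap\ker(\chi)=K_i\cap N$, which is \eqref{it:5}. For
$j\neq i$ this finite group contains $K_i\cap K_j$ by \eqref{it:3}, which gives
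\eqref{it:6}.
\end{proof}

Pike's second theorem follows formally, much as it does in \cite{pike}.

\begin{theorem}[{\cite[Theorem 5.8]{pike}}]
\label{thm:count}
If $G$ defines the linear free divisor $D$, then:
\begin{enumerate}
\item\label{jt:1}
The number of irreducible components of $D$ is
$$r=\dim(H)=\dim(G/[G,G])=\dim(\g/[\g,\g]).$$
\item\label{jt:2}
Each $g\in G$ has a finite, nonzero number of factorizations
$g=g_0g_1\cdots g_r$ with $g_0\in N$ and $g_i\in K_i$ for $i>0$. Modulo $N$, the
factors depend only on $g$.
\item\label{jt:3}
For $S\subseteq\{1,\ldots,r\}$, the elements of $G$ preserving every level set of
every $f_i$, $i\in S$, form a normal subgroup, equal to
$N\cdot\prod_{j\notin S}K_j$.
\item\label{jt:4}
$G/[G,G]\cong(\Gm)^r$.
\item\label{jt:5}
Every unipotent element of $G$ lies in $[G,G]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main}\eqref{it:1} gives $\dim(H)=r$, and $G_{v_0}$ is finite by
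\eqref{eqn:detect}. This proves \eqref{jt:1}. As $G/[G,G]$ is a torus,
\eqref{jt:4} follows. So does \eqref{jt:5}, since the image of a unipotent
element in a torus is trivial.

Given $g_i\in K_i$ for $i>0$, parts \eqref{it:1} and \eqref{it:3} of
Theorem~\ref{thm:main} show that $g(g_1\cdots g_r)^{-1}\in N$ if and only if
$\chi_i(g_i)=\chi_i(g)$ for all $i$. By parts \eqref{it:4} and \eqref{it:5}, the
solutions $g_i$ of the $i$th equation form one coset of the finite group
$K_i\cap N$. This proves \eqref{jt:2}.

By \eqref{eqn:rel}, the set in \eqref{jt:3} is the normal subgroup
$\bigcap_{i\in S}\ker(\chi_i)$. It contains $N$ and every $K_j$ with $j\notin S$.
Conversely, when factoring one of its elements as above, we may take $g_i=e$ for
all $i\in S$.
\end{proof}

\begin{remark}
Lemma~\ref{lemma:line} gives more than \eqref{eqn:product}. The subgroup
generated by closed connected subgroups is closed (\cite[2.2]{borel}), so $G$
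itself is generated by the $n$ one-dimensional tori $G^0_{p_1},\ldots,G^0_{p_n}$.
\end{remark}

The next example shows what goes wrong when $\deg(f)<n$.

\begin{example}[cf.\ {\cite[Example 4.1]{pike}}]
Let $G$ consist of the invertible matrices
$\left(\begin{smallmatrix}a&0\\b&a\end{smallmatrix}\right)$, acting on $\C^2$
with coordinates $x,y$. Then $\dim(G)=2$, but the complement $x=0$ of the open
orbit has degree $1$. For $w=(1,0)$ and $u=(0,1)$, the operator $T$ of
\eqref{eqn:T} is a nilpotent Jordan block, so its eigenvectors do not span $\g$.
Here $y/x$ is a nonconstant additive relative invariant, with $\Phi=b/a$.
\end{example}

\subsection{Degrees of the components}
\label{subsec:degrees}

In \cite[\S5.7]{pike}, Pike shows that the abstract Lie algebra $\g$ does not
determine the degrees of the $f_i$. He asks whether they can be obtained from the
representation of $\g$ on $V$ without first finding the $f_i$, the $\chi_i$, or
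the derivatives of the $\chi_i$. It suffices to diagonalize $T$.

\begin{proposition}
\label{prop:degrees}
Let $G$ define the linear free divisor $D$. Choose $u,w\in V$ so that
$X\mapsto Xw$ is a bijection $\g\to V$ and the operator $T$ of \eqref{eqn:T} has
$n$ distinct eigenvalues, as holds for a general pair. Then the $n$ eigenspaces
of $T$ project onto exactly $r$ lines $L_1,\ldots,L_r$ in $\g/[\g,\g]$, and these
lines are independent. With a suitable numbering, $\deg(f_i)$ is the number of
eigenspaces that project onto $L_i$.
\end{proposition}

\begin{proof}
By \eqref{eqn:detect} and \eqref{eqn:eigen}, the line $\{u-tw\}$ meets $D$ in
exactly $n$ points $p_k$, and the eigenspaces of $T$ are the $\g_{p_k}$. Let
$L_i$ be the image of $\g_{v_i}$ in $\g/[\g,\g]$. If $p_k\in D_i$, then
$G^0_{p_k}$ and $K_i$ are conjugate, so they have the same image in $G/[G,G]$,
and $\g_{p_k}$ projects onto $L_i$. Thus $L_1,\ldots,L_r$ span $\g/[\g,\g]$, which
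has dimension $r$, and so they are independent lines. As noted in
\S\ref{subsec:line}, exactly $\deg(f_i)$ of the $p_k$ lie on $D_i$.
\end{proof}

\begin{example}[{\cite[Example 5.9]{pike}}]
The linear free divisor $x(xz-y^2)=0$ in $\C^3$ is defined by a group whose Lie
algebra consists of the matrices
$$X(\alpha,\beta,\gamma)=\begin{pmatrix}
\alpha&0&0\\ \beta&\gamma&0\\ 0&2\beta&2\gamma-\alpha\end{pmatrix},$$
and $[\g,\g]$ is given by $\alpha=\gamma=0$. Take $w=(1,0,1)$ and $u=(0,1,0)$.
Then $Xw=(\alpha,\beta,2\gamma-\alpha)$ and $Xu=(0,\gamma,2\beta)$, so
$T(X(\alpha,\beta,\gamma))=X(0,\gamma,\beta)$. The eigenvectors are $X(1,0,0)$
and $X(0,\pm1,1)$. The last two agree modulo $[\g,\g]$, and we recover two
components, of degrees $1$ and $2$.
\end{example}

\end{document}
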